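# Anderson–Brown–Peterson splittings at height two

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the prime 2 we prove that the string orientation $\mathrm{MString}\to\mathrm{tmf}$ has an $E(2)$-local section. We decompose $K(2)$-local $\mathrm{MString}$ completely into topological modular forms with level structure. Both results rest on an unlocalized theorem: $\mathrm{MString}^h=\mathrm{MString}\wedge \mathrm{MU}$ is a wedge of Adams covers of $\mathrm{tmf}_1(3)$ and Eilenberg–Mac Lane spectra. This determines all string$^h$ bordism groups and settles the splitting question of Debray and Yu.

## 1. Introduction

Spectra are 2-local unless stated otherwise. Write $M=\mathrm{MString}$, and let $\sigma\colon M\to\mathrm{tmf}$ be the Ando–Hopkins–Rezk orientation [AHR].

Anderson, Brown and Peterson split $\mathrm{MSpin}$ into connective covers of $\mathrm{KO}$ and Eilenberg–Mac Lane spectra [ABP]. A long-standing conjecture predicts a similar splitting of $M$, beginning with a section of $\sigma$. The best previous results are the following.

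- $H^*\mathrm{tmf}$ is a summand of $H^*M$ (Bahri–Mahowald [BM]), and $H^*M$ is extended from $A(2)$ (Pengelley [Pe]). Davis split $M\wedge\mathrm{ko}$ [Da].
- $\sigma$ is onto on homotopy (Hopkins–Mahowald; Devalapurkar [De1]). A section would follow from several unproved conjectures [De2].
- $K(1)$-locally, $M$ and $\mathrm{tmf}$ are wedges of copies of $\mathrm{KO}$ [ABP, Hv, Ho, La].
- $K(2)$-locally, $M$ splits after smashing with a periodic form of Ravenel's spectrum $T(2)$ (Laures–Schuster [LS]), or with a finite extension of the sphere (Tokic [To]). Tokic obtains a section after such an extension, and leaves open both the $K(2)$-local section and the $K(2)$-local splitting.
- Debray and Yu [DY] compute $\pi_*\mathrm{MString}^h$ below degree 16. They ask whether their orientations $\sigma_1(n)\colon \mathrm{MString}^h_{(p)}\to\mathrm{tmf}_1(n)_{(p)}$, or Devalapurkar's orientation $\sigma_D$, have sections.

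**Theorem A.** *The map $L_{E(2)}\sigma\colon L_{E(2)}M\to L_{E(2)}\mathrm{tmf}$ has a section.*

Let $G=\mathrm{GL}_2(\mathbb F_3)$, and let $\Omega$ be the set of four lines in $\mathbb F_3^2$. Let $\mathcal M$ be the $G$-set of monomials in variables $s_{k,i}$ ($k\ge1$, $i\in\Omega$) of degree $16k$. Write $G_\mu$ for the stabilizer of $\mu\in\mathcal M$.

**Theorem B.** *There is a $K(2)$-equivalence*
$$\Phi\colon M\longrightarrow \bigvee_{\mu\in\mathcal M/G}\Sigma^{|\mu|}\,\mathrm{TMF}(3)^{hG_\mu}=\mathrm{TMF}\vee\Sigma^{16}\mathrm{TMF}_0(3)\vee\cdots$$
*whose first component is the string orientation.*

The second summand is the $K(2)$-local form of the one proposed by Mahowald and Rezk [MR, §7].

Put $E=\mathrm{tmf}_1(3)$, so $E_*=\mathbb Z_{(2)}[a_1,a_3]$, and let $\mathfrak m=(2,a_1,a_3)$. Let $E^{\langle m\rangle}$ be stage $m$ of the minimal Adams tower of $E$; its homotopy is $\mathfrak m^m$. Let $D=DA(1)$ be the eight-cell complex with $\mathrm{tmf}\wedge D\simeq E$.

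Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. The letter $J$ always denotes a partition, possibly empty, **with all parts at least 4**. Write $|J|$ for its sum and $e_k$ for the multiplicity of $k$, and put
$$m(J)=\sum_{k=5,9,17,33,\dots}\bigl(2e_k-\alpha(e_k)\bigr).$$

**Theorem C.** *Let $X=D$ or $\mathrm{MU}$, and write $\mathrm{tmf}\wedge X\simeq\bigvee_\lambda\Sigma^{d_\lambda}E$. Then*
$$M\wedge X\simeq\bigvee_{J,\lambda}\Sigma^{4|J|+d_\lambda}E^{\langle m(J)\rangle}\ \vee\ K,$$
*where $K$ is a wedge of suspensions of $H\mathbb F_2$. The projection onto the summands with $J=\emptyset$ is $\sigma\wedge X$.*

**Corollary D.**

1. *The 2-local string$^h$ bordism groups are the sum of $\bigoplus_{J,\lambda}\Sigma^{4|J|+d_\lambda}\mathfrak m^{m(J)}$ and an $\mathbb F_2$-vector space with Poincaré series (6.1). There is no odd torsion. The first torsion is a $\mathbb Z/2$ in degree 49.*
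2. *For $n\ge2$ and $p\nmid n$, the map $\sigma_1(n)$ has a $p$-local section if and only if $(p,n)=(2,3)$. The map $\sigma_D$ also has a section.*

Debray and Yu expected a section for $(p,n)=(3,2)$ as well.

I do not prove that $\sigma$ has a section before chromatic localization. Theorems A and C show that the obstruction vanishes after $E(2)$-localization, and also after smashing with $D$.

The strategy is that of [ABP]. We construct characteristic classes, determine their Adams filtrations, and compare Margolis homology. Here the relevant classes are the Pontryagin classes $p_k$ with $k\ge4$, and those with $k=2^a+1$ must be given divided powers.

## 2. Conventions and quoted results

$H^*$ denotes mod 2 cohomology and $A$ the Steenrod algebra. Put $\mathcal E=\Lambda(Q_0,Q_1,Q_2)$ and $\delta_j=|Q_j|-1$, so $\delta_j=0,2,6$ for $j=0,1,2$.

Let $B=B\mathrm{String}$, with universal virtual bundle $V$ of rank zero, and let $R=H^*B$. Let $U\in E^0(M)$ be the Thom class given by $\sigma$. We identify the ordinary (co)homology of $M$ and $B$ by the Thom isomorphism, which is $\mathcal E$-linear.

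**(F1)** [LN, Mat] We have $H^*\mathrm{tmf}=A/\!/A(2)$, $H^*E=A/\!/\mathcal E$ and $H^*D\cong A(2)/\!/\mathcal E$. A map $g\colon D\to E$ induces $\mathrm{tmf}\wedge D\simeq E$. The formal group of $E$ is that of $y^2+a_1xy+a_3y=x^3$.

For $X=D$ or $\mathrm{MU}$, the module $H^*X$ is free over $A(2)/\!/\mathcal E$. Lift a basis to classes $g_\lambda\in E^{d_\lambda}(X)$, using $g$ when $X=D$. They give a cohomology isomorphism, hence an equivalence, $\mathrm{tmf}\wedge X\to\bigvee\Sigma^{d_\lambda}E$.

**(F2)** [St] The ring $R$ is polynomial on the Stiefel–Whitney classes $w_n$ with $n\in\mathcal G:=\{n:\alpha(n-1)\ge3\}=\{8,12,14,15,16,20,\dots\}$. The other $w_n$ are decomposable.

**(F3)** [Pe] We have $H^*M\cong A\otimes_{A(2)}N$ for some $N$. Consequently $H^*(M\wedge X)$ is extended from $\mathcal E$.

**(F4)** [AM; Mar, Chs. 18–19] A map of bounded-below modules over $\mathcal E$ or $A$ is a stable equivalence if it induces isomorphisms on all Margolis homologies. Also $H(A/\!/\mathcal E;P^s_t)=0$ when $s<t$ and $P^s_t\notin\mathcal E$. Filtering $W$ by degree gives the same vanishing for $A\otimes_{\mathcal E}W$, with $W$ bounded below.

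**Lattices.** For $Z$ connective of finite type, put $L^*(Z)=H^*(Z;\mathbb Z_{(2)})/\text{torsion}$, and define $L_*(Z)$ similarly. If $H(H^*Z;Q_0)$ is even, the Bockstein spectral sequence identifies it with $L^*(Z)/2$.

A class $y\in E^n(Z)$ has a Chern–Dold character
$$\mathrm{ch}(y)\in\prod_iL^{n+i}(Z)\otimes L_i(E),\qquad L_*(E)\subset E_*\otimes\mathbb Q.$$
For $\xi\in L^*(E)$ we have $y^*\xi=\xi(\mathrm{ch}\,y)$. Write $y_H\in L^n(Z)$ for the term $i=0$.

Put $\mathcal L=L^*(B)$, so $\mathcal L\otimes\mathbb Q=\mathbb Q[p_2,p_3,\dots]$. Let $\mathcal J_d\subset\mathcal L\otimes \mathbb Q$ be the ideal generated by the monomials $p^J$ with $|J|\ge d$. Thus $\mathcal J_1=(p_4,p_5,\dots)$.

**Adams filtration.** The Adams $E_2$-term for $E^*(B)$ is the homology of the commutative algebra $R[v_0,v_1,v_2]$ with differential $\sum v_jQ_j$. The $v_j$ detect $2,a_1,a_3$, and we use the same symbols for these elements of $E_*$.

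We say that a cycle $\bar y=\sum_{|I|=m}v^If_I$ *represents* $y$ if it gives the $E_2$-class of some lift of $y$ to $E^{\langle m\rangle}$. This relation respects sums and products. If $0$ represents $y$ in filtration $m$, then $y$ lifts to $E^{\langle m+1\rangle}$.

Write $\bar y_j$ for the coefficient of $v_j^m$, which is a $Q_j$-cycle. Mapping $E$ to $H\mathbb Z$ shows that $2^{-m}y_H$ is integral and reduces to $[\bar y_0]$.

We have $H^*E^{\langle m\rangle}=A\otimes_{\mathcal E}W_m$, where $W_m$ is the $m$th minimal syzygy of $\mathbb F_2$ over $\mathcal E$, shifted to begin in degree zero. It is finite and has no free summand. The group $H(W_m;Q_j)$ is one-dimensional, in degree $m\delta_j$. A cycle $\bar y$ as above gives an $\mathcal E$-map $\Sigma^{|y|}W_m\to R$ sending the generator of this group to $[\bar y_j]$.

Finally,
$$L^*(E^{\langle m\rangle})=2^{-m}L^*(E).\tag{2.1}$$
Indeed, each map in the Adams tower is zero on mod 2 homology, and the integral homology of its cofiber is killed by 2.

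## 3. Elliptic Chern classes

Let $C_2=\{\pm1\}$ act on $E$ through the level structure. The map $\mathrm{tmf}\to E$ is equivariant for the trivial action on $\mathrm{tmf}$, and $E$ has a Real orientation $t$ [HM]. The Weierstrass coordinate $x$ lies in $t^{-2}(1+tE_*[[t]])$.

Let $\vartheta$ be the Weierstrass sigma function of the curve, and let $\pm z_r$ be the Chern roots of $V\otimes\mathbb C$. Let $x_r=\wp(z_r)-a_1^2/12$, the value of $x$ at the point with logarithm $z_r$. Since $\sigma$ realizes the Witten genus,
$$u:=\mathrm{ch}(U)=\prod_r\vartheta(z_r)/z_r .$$

The following classes are relatives of the Pontryagin classes of Laures and Olbermann [LO].

**Lemma 3.1.** *There are classes $c_i\in E^{2i}(B)$, $i\in\mathbb Z$, with these properties.*

1. *$c_i$ maps to the ordinary Chern class of $V\otimes\mathbb C$, hence to $w_i^2$ mod 2.*
2. *$\sum_i\mathrm{ch}(c_i)\,t^{-i}=\prod_r\vartheta(z_r)^2(x_r-x)$.*
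3. *For $k\ge1$, $c_{8k}$ lifts to a class in $(E^{hC_2})^{16k}(B)$ that vanishes on skeleta of dimension less than $8k$.*

*Proof.* Let $L$ be the tautological line bundle on $\mathbb{CP}^\infty$. The virtual bundle $V\otimes_{\mathbb R}L$ is complex. It is also string, because $\mathrm{ko}\langle8\rangle$ is a $\mathrm{ko}$-module. Let $\tau\in E^0(B\times\mathbb{CP}^\infty)$ be its string Thom class divided by its complex Thom class.

On the $n$-skeleton write $V=V'-n$, with $V'$ a bundle of rank $n$. Using the complex Euler class $e$, put
$$\sum_i c_it^{-i}=\tau\cdot e(V'\otimes L)/t^n.$$
The right side is unchanged by stabilizing $V'$. So the coefficients are compatible as $n$ grows, and they lift to $B$. They vanish on the $n$-skeleton for $i>n$.

In ordinary cohomology $\tau=1$, which gives (1). If $z=\log t$, the character of the right side is $\prod_r\vartheta(z+z_r)\vartheta(z-z_r)/\vartheta(z)^2$. So (2) follows from the classical identity
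$$\vartheta(z+z')\vartheta(z-z')=\vartheta(z)^2\vartheta(z')^2\bigl(\wp(z')-\wp(z)\bigr).$$

The construction works in Borel $C_2$-equivariant cohomology, with $C_2$ acting on $L$ by conjugation. Indeed, $V\otimes L$ is string over $B\times BO(2)$, and the Real orientation supplies the other Thom class and the Euler class. Thus $c_i$ can be chosen equivariantly, in degree $i(1+\mathrm{sgn})$. The representation $8\,\mathrm{sgn}$ is string, which gives (3). ∎

Define rational classes $\pi_k$ by
$$\prod_r\vartheta(z_r)^2(x_r+T)=\sum_{k\ge0}\pi_kT^k.$$
Then
$$\mathrm{ch}(c_i)=\sum_{k\ge i/2}\gamma_{ik}\pi_k,\qquad \gamma_{ik}\in E_{4k-2i},\quad\gamma_{2k,k}=(-1)^k,\tag{3.1}$$
where $\gamma_{ik}$ is the coefficient of $t^{-i}$ in $(-x)^k$.

If only $k$ of the $z_r$ are nonzero, then $\pi_k=\prod\vartheta(z_r)^2=p_ku^2$. Hence, for $k\ge4$,
$$\mathrm{ch}(c_{2k})\equiv(-1)^kp_ku^2,\qquad \mathrm{ch}(c_{2k+1})\equiv0\pmod{\mathcal J_{k+1}}.\tag{3.2}$$

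## 4. Margolis homology of $B\mathrm{String}$

Modulo decomposables, $Q_jw_n$ is $w_{n+\delta_j+1}$ for even $n$ and zero for odd $n$. Let $S_j$ be the set of even $n\in\mathcal G$ with $n+\delta_j+1\notin\mathcal G$:
$$S_j=\{n\text{ even}:\ \alpha(n-2)\ge2,\ \alpha(n+\delta_j)\le2\}.$$
Call an integer $k\ge4$ *ordinary* if it is not of the form $2^a+1$. The even elements of $\mathcal G$ are exactly the $2k$ with $k$ ordinary.

**Lemma 4.1.** *For $n\in S_j$ there are $Q_j$-cycles $w'_n$ congruent to $w_n$ modulo decomposables, and*
$$H(R;Q_j)=\mathbb F_2[w'_n:n\in S_j]\otimes\mathbb F_2[w_n^2:n\in\mathcal G\setminus S_j\text{ even}].$$
*The classes of squares of elements of $R$ form the polynomial subalgebra $C=\mathbb F_2[w_{2k}^2:k\text{ ordinary}]$. The algebra $H(R;Q_j)$ is free over $C$, with quotient $\Lambda(w'_n:n\in S_j)$.*

*Proof.* If $n\in\mathcal G$ is odd, then $\alpha(n-1-2^{j+1})\ge2$, so $n-\delta_j-1\in\mathcal G$. Thus every odd generator is hit by $Q_j$ modulo decomposables.

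Filter $R$ by powers of its augmentation ideal. The homology of the associated graded is the displayed algebra, with $w_n$ in place of $w'_n$. It is even, so the spectral sequence collapses.

The ring $R$ is generated by its even generators and their images under $Q_j$. For the even generators in degrees $n\in S_j$ we may use either $w_n$ or $w_n'$. Since $(Q_jw)^2=Q_j(wQ_jw)$, the remaining statements follow. ∎

Next we use the subalgebra underlying the Bahri–Mahowald splitting [BM]. Let $P_n\in H_nBO$ be the nonzero primitive, so that $P_{2n}=P_n^2$. It lies in $H_*B$ exactly when $n\in\mathcal G$. Put $y_k=P_{2^k-1}$ and
$$Y=\mathbb F_2[y_1^8,y_2^4,y_3^2,y_4,y_5,\dots]\subset H_*B,\qquad Y^{\rm ev}=\mathbb F_2[y_1^8,y_2^4,y_3^2,y_4^2,y_5^2,\dots].$$
Dualizing the formula for $Q_jw_n$ gives
$$Q_jy_k=y_{k-j-1}^{2^{j+1}}\qquad(k\ge4).\tag{4.1}$$
So $Y$ is an $\mathcal E$-submodule. It is also a primitively generated sub-Hopf algebra.

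The surjection $H_*MO\to A_*$ takes each $y_k$ to a polynomial generator. Hence $\sigma_*\colon Y\to H_*\mathrm{tmf}$ is injective. By Poincaré series it is an isomorphism.

By (4.1), $(Y,Q_j)$ is the Koszul complex of a regular sequence in $Y^{\rm ev}$. So $H(Y;Q_j)$ is a quotient of $Y^{\rm ev}$, listed below.

For $a\ge2$ and $b\ge0$, put
$$m_b=2^{b+1}-1,\qquad n_j(a,b)=2^{b+2}(2^a+1)+m_b\delta_j .$$
Then $n_j(a,b)+\delta_j=2^{a+b+2}+2^{j+b+2}$, and the $n_j(a,b)$ are distinct elements of $S_j$. Listing the integers with at most two binary ones gives the set $S_j'$ of remaining elements.

| $j$ | $S_j'$ | $H(Y;Q_j)$ |
|---|---|---|
| 0 | $2^r\ (r\ge3)$, $\ 3\cdot2^r\ (r\ge2)$ | $\mathbb F_2[y_1^8,y_2^4]$ |
| 1 | $2^r\ (r\ge3)$, $\ 2^r-2\ (r\ge4)$ | $\mathbb F_2[y_1^8]\otimes\Lambda(y_k^2:k\ge3)$ |
| 2 | $2^r-4,\ 2^r-2\ (r\ge4)$ | $\Lambda(y_2^4)\otimes\mathbb F_2[y_k^2:k\ge3]/(y_k^8)$ |

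In each row,
$$H(Y;Q_j)\text{ has Poincaré series }\prod_{n\in S_j'}(1+T^n).\tag{4.2}$$

## 5. Characteristic classes of high Adams filtration

Write a positive-degree element $f\in R$ as a sum of monomials in the generators $w_n$. Let $f(c)\in E^*(B)$ be the result of replacing each $w_n$ by $c_n$. It involves only $c_n$ with $n\ge8$, and it reduces to $f^2$.

Fix $a\ge2$ and put $k=2^a+1$. By (F2), $w_{2k}$ equals a decomposable polynomial $f$ in the generators. Set
$$q_{a,0}=c_{2k}-f(c).$$
This has Adams filtration at least $1=m_0$.

Suppose $q_{a,b}$ has been defined, and choose a representing cycle $\bar q_{a,b}=\sum_{|I|=m_b}v^If_I$. Set
$$q_{a,b+1}=q_{a,b}^2-\sum_Iv^{2I}f_I(c).\tag{5.1}$$
Both terms are represented by $\sum v^{2I}f_I^2$. So $q_{a,b+1}$ has filtration at least $2m_b+1=m_{b+1}$.

Thus $q_{a,b}$ has degree $2^{b+2}k$ and is an $E_*$-polynomial in the $c_i$ with $i\ge8$.

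**Proposition 5.1.** *For $j=0,1,2$, the class $(\bar q_{a,b})_j\in R$ is congruent to $w_{n_j(a,b)}$ modulo decomposables, and it vanishes on $Y^{\rm ev}$.*

*Proof.* **Step 1: a primitive homology class.** By Lemma 4.1, $\mathcal L/2=H(R;Q_0)$ is polynomial, with one generator in each degree $4i\ge8$. The same therefore holds for $\mathcal L$.

Let $N_k=\sum z_r^{2k}\in\mathcal L$. It is primitive and equals $\pm kp_k$ modulo decomposables. By Milnor–Moore, a decomposable primitive in $\mathcal L/2$ is a square, and there are no nonzero squares in degree $4k$ because $k$ is odd. Since $p_k$ reduces to the decomposable class $[w_{2k}^2]$, we get $N_k\in2\mathcal L$.

Now evaluate $N_k$ on the string bundle $(L_1-1)(L_2-1)(L_3-1)$ over $(\mathbb{CP}^\infty)^3$. With $h_i$ the first Chern class of $L_i$, the coefficient of $h_1^{2k-2}h_2h_3$ is $2k(2k-1)$. So $N_k\notin4\mathcal L$.

Therefore $N_k/2$ is a nonzero primitive mod 2, and hence a polynomial generator. Dually, there is a primitive $\beta\in L_{4k}(B)$ such that $\langle p_k,\beta\rangle$ is twice a unit.

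**Step 2: the case $j=0$.** Put $\phi_b=2^{-m_b}(q_{a,b})_H\in\mathcal L$. We claim that $\langle \phi_b,\beta^{2^b}\rangle$ is a unit. For $b=0$ this follows from Step 1.

By (5.1), $2\phi_{b+1}=\phi_b^2-h$, where $h$ is an integral polynomial in Pontryagin classes. The total Pontryagin class is multiplicative in $\mathcal L$, and $\beta$ is primitive. So $\langle h,\beta^{2^{b+1}}\rangle$ is a multiple of $\langle p_k,\beta\rangle^{2^{b+1}}$, hence of 4. On the other hand,
$$\langle \phi_b^2,\beta^{2^{b+1}}\rangle=\binom{2^{b+1}}{2^b}\langle \phi_b,\beta^{2^b}\rangle^2$$
is twice a unit. This proves the claim.

Since $\beta^{2^b}$ is primitive mod 2, $\phi_b$ is indecomposable in $\mathcal L/2$. The generator in its degree $n=n_0(a,b)$ is $w_n'$. So $(\bar q_{a,b})_0\equiv w_n$ modulo decomposables.

**Step 3: the cases $j=1,2$.** Let $f_i$ be the coefficient of $v_0^{m_b-i}v_j^i$ in $\bar q_{a,b}$. It has degree $n+i\delta_j$. The cycle condition gives
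$$Q_0f_i=Q_jf_{i-1}\qquad(1\le i\le m_b).$$

In this range $\alpha(n+i\delta_j)\ge3$. Indeed, $n=2^{a+b+2}+2^{b+2}$, and $2^{b+2}+i\delta_j$ lies strictly between $2^{b+2}$ and $2^{b+4}$ and differs from $2^{b+3}$.

So $w_{n+i\delta_j+1}$ is a generator of $R$. If $f_{i-1}$ is indecomposable, then so is $Q_jf_{i-1}$, and hence so is $f_i$. By Step 2 and induction, $f_{m_b}=(\bar q_{a,b})_j$ is indecomposable.

**Step 4: vanishing on $Y^{\rm ev}$.** Below dimension 14, $B$ has 2-local cells only in dimensions $0,8,12$. So $y_1^8$ and $y_2^4$ lift to reduced classes $\beta_8,\beta_{12}\in E_*(B)$. They are primitive because $B\wedge B$ is 15-connected.

Let $\mathcal F_l\subset E^*(B)$ consist of the classes whose value on every $\beta_8^r\beta_{12}^s$ lies in $\mathfrak m^l$. By primitivity, $\mathcal F_l\mathcal F_{l'}\subset\mathcal F_{l+l'}$.

The series $c(t)=\sum c_it^{-i}$ is multiplicative on Pontryagin products, by Lemma 3.1(2). For degree reasons, and because $w_4=w_6=0$,
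$$\langle c(t),\beta_8\rangle\in t^{-4}\mathfrak m[[t]],\qquad\langle c(t),\beta_{12}\rangle\in t^{-6}\mathfrak m[[t]].$$
Hence $c_i\in\mathcal F_2$ for $i\ge8$. Induction on (5.1) gives $q_{a,b}\in\mathcal F_{m_b+1}$.

Therefore the functional $\bar q_{a,b}\colon Y[v_0,v_1,v_2]\to\mathbb F_2[v_0,v_1,v_2]$ vanishes on $\mathbb F_2[y_1^8,y_2^4]$. It also vanishes on boundaries. By (4.1) these include all $Y^{\rm ev}$-multiples of
$$v_0y_{i-1}^2+v_1y_{i-2}^4+v_2y_{i-3}^8\qquad(i\ge4).$$
Modulo these elements, $Y^{\rm ev}[v_0^{\pm1},v_1,v_2]$ is generated over $\mathbb F_2[v_0^{\pm1},v_1,v_2]$ by $y_1^8$ and $y_2^4$. So $\bar q_{a,b}$ vanishes on $Y^{\rm ev}$. ∎

For a partition $J$, define
$$q^J=\prod_{k\text{ ordinary}}c_{2k}^{e_k}\ \cdot\ \prod_{a\ge2}\ \prod_{b}q_{a,b},$$
where $b$ runs over the positions of the binary ones of $e_{2^a+1}$. This class has degree $4|J|$. The product $\bar q^J$ of the chosen cycles represents it in filtration $m(J)$.

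**Proposition 5.2.** *For $j=0,1,2$, multiplication gives an isomorphism*
$$\bigoplus_J\ \bar q^J_j\cdot H(H^*\mathrm{tmf};Q_j)\ \xrightarrow{\ \cong\ }\ H(R;Q_j).$$

*Proof.* Let $\mathfrak a\subset H(R;Q_j)$ be the ideal generated by the positive-degree part of $C$ and the classes $(\bar q_{a,b})_j$. Boundaries of even degree are decomposable in $R$. So by Lemma 4.1 and Proposition 5.1, the quotient by $\mathfrak a$ is exterior on generators in the degrees $S_j'$.

Restriction $H(R;Q_j)\to H(Y^\vee;Q_j)$ is a ring map. It kills positive-degree squares because $Y$ is primitively generated, and it kills the $(\bar q_{a,b})_j$ by Proposition 5.1. Its composite with $\sigma^*$ is an isomorphism. By (4.2), its kernel is exactly $\mathfrak a$.

Thus $H(H^*\mathrm{tmf};Q_j)$ is a complement to $\mathfrak a$. The squares of the $(\bar q_{a,b})_j$ lie in $C$, so induction on degree shows that the displayed map is onto. Its source and target have the same Poincaré series. ∎

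## 6. The connective splitting

### Proof of Theorem C

Let $Z=\bigvee_{J,\lambda}\Sigma^{4|J|+d_\lambda}E^{\langle m(J)\rangle}$. Lifts of the classes $Uq^Jg_\lambda$ define a map $f\colon M\wedge X\to Z$.

**Step 1: a common $\mathcal E$-module.** The cycles $\bar q^J$ and the product in $R$ give a map
$$\bigoplus_J\Sigma^{4|J|}W_{m(J)}\otimes H^*\mathrm{tmf}\to R.$$
By Proposition 5.2 and (F4), it is a stable $\mathcal E$-equivalence. Tensoring with $H^*X$ shows that $H^*(M\wedge X)$ is stably equivalent to
$$N_0=\bigoplus_{J,\lambda}\Sigma^{4|J|+d_\lambda}W_{m(J)}\otimes H^*E.$$
So is $H^*Z$, since $H^*E^{\langle m\rangle}$ and $W_m\otimes H^*E$ are equally shifted $m$th syzygies of $H^*E$.

On $H_*E=\mathbb F_2[\zeta_1^2,\zeta_2^2,\zeta_3^2,\zeta_4,\dots]$ the $Q_j$ act as in (4.1). They preserve the weight defined by $\mathrm{wt}\,\zeta_k=2^{k-1}$. Hence $N_0$ is a sum of finite indecomposable modules whose Margolis homologies are even.

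The three Margolis homologies of such a summand have the same dimension, namely its Euler characteristic. Discard the free summands of $N_0$. Every remaining indecomposable summand then has nonzero $Q_0$-homology.

**Step 2: $f^*$ is an isomorphism on $Q_0$-homology.** Both $Q_0$-homologies are even, so it suffices to show that $f^*$ is an isomorphism on $L^*$. By (2.1) this is the map
$$\Psi\colon\bigoplus_{J,\lambda}L^*(E)\,\epsilon_{J,\lambda}\to\mathcal L\otimes L^*(X),\qquad \xi \epsilon_{J,\lambda}\mapsto2^{-m(J)}\,\xi\bigl(u\,\mathrm{ch}(g_\lambda)\,\mathrm{ch}(q^J)\bigr).$$
Put $\phi^J=2^{-m(J)}q^J_H$, and compare $\Psi$ with
$$\Psi_0(\xi \epsilon_{J,\lambda})=\phi^J\cdot\xi\bigl(u\,\mathrm{ch}(g_\lambda)\bigr).$$

Proposition 5.2 gives $\mathcal L=\bigoplus_J\phi^J\cdot L^*(\mathrm{tmf})$. Together with the splitting of $\mathrm{tmf}\wedge X$, this shows that $\Psi_0$ is an isomorphism. It also shows that
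$$\phi^J=\sum_{|J'|=|J|}n_{JJ'}\,p^{J'}$$
for an invertible rational matrix $(n_{JJ'})$.

Let $\bar{\mathcal L}=\mathcal L/(\mathcal L\cap\mathcal J_1)$, and define
$$\Theta_l\colon\bigoplus_\lambda L^*(E)\epsilon_\lambda\to\bar{\mathcal L}\otimes L^*(X),\qquad\xi \epsilon_\lambda\mapsto\xi\bigl(u^{2l+1}\mathrm{ch}(g_\lambda)\bigr).$$
The map $\Theta_0$ is an isomorphism, by the decomposition of $\mathcal L$. In $\bar{\mathcal L}/2$ the classes $w_{2k}^2$ with $k\ge4$ vanish, so all positive-degree squares vanish by Lemma 4.1. Hence $u^2\equiv1$ mod 2 there. It follows that $\Theta_l\equiv\Theta_0$ mod 2, so every $\Theta_l$ is an isomorphism.

Now rationalize. Filter the source of $\Psi$ by $|J|\ge d$ and the target by $\mathcal J_d$. Let $\ell(J')$ be the number of parts of $J'$. By (3.2), $\Psi$ is filtered, with associated graded
$$\xi \epsilon_{J,\lambda}\mapsto\sum_{J'}n_{JJ'}\,p^{J'}\,\Theta_{\ell(J')}(\xi \epsilon_\lambda).$$
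Here we use that any monomial of $q^J$ containing $a_1$, $a_3$ or an odd $c_i$ has character in $\mathcal J_{|J|+1}$. The associated graded of $\Psi_0$ is given by the same formula with $\Theta_0$ throughout.

In each degree, $\det(\Psi_0^{-1}\Psi)$ is therefore a product of determinants of maps $\Theta_0^{-1}\Theta_l$. So it is a unit of $\mathbb Z_{(2)}$. Since $\Psi$ is integral, it is an isomorphism.

**Step 3: $Q_1$ and $Q_2$.** Through the stable equivalences of Step 1, $f^*$ gives an endomorphism $\varphi$ of $N_0$. Apply Fitting's lemma in each degree. This gives $N_0=N'\oplus N''$ as modules, with $\varphi$ degreewise nilpotent on $N'$ and bijective on $N''$.

By Step 2, $H(N';Q_0)=0$. By the Krull–Schmidt–Azumaya theorem, a nonzero summand of $N_0$ has a summand isomorphic to one of the indecomposables of Step 1. These have nonzero $Q_0$-homology, so $N'=0$. Thus $f^*$ is an isomorphism on $Q_j$-homology for $j=0,1,2$.

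**Step 4: the complement.** Both $H^*Z$ and $H^*(M\wedge X)$ are extended from $\mathcal E$. By (F4), $f^*$ is a stable equivalence of $A$-modules.

The module $H^*Z$ has no free summand. Indeed, a surjection from it onto a shift of $A$ would send an element of some $W_m$ to $1$, whereas $Q_0Q_1Q_2W_m=0$.

Choose a stable inverse $h$ of $f^*$. On the nilpotent Fitting summand of $hf^*$, the map $1-hf^*$ is invertible and factors through a free module. That summand is therefore free, hence zero. So $f^*$ is split injective. Its cokernel is stably trivial, hence free.

A basis of a free complement defines a map $M\wedge X\to K$. The resulting map $M\wedge X\to Z\vee K$ is a cohomology isomorphism between connective spectra of finite type. It is therefore an equivalence. ∎

### Proof of Corollary D

Write $\mathsf P_N$ for the Poincaré series of $N$, or of its cohomology. Comparing cohomology in Theorem C gives
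$$\sum_n\dim(\pi_nK)\,T^n=\frac{\mathsf P_X}{\mathsf P_D\,\mathsf P_{\mathcal E}}\left(\frac{\mathsf P_R}{\mathsf P_{\mathrm{tmf}}}-\sum_JT^{4|J|}\mathsf P_{W_{m(J)}}\right).\tag{6.1}$$
Here
$$\mathsf P_D=(1+T^2)(1+T^4)(1+T^6),\qquad \mathsf P_{\mathcal E}=(1+T)(1+T^3)(1+T^7),$$
and $\sum_\lambda T^{d_\lambda}=\mathsf P_X/\mathsf P_D$. The minimal resolution gives $\mathsf P_{W_0}=1$ and
$$\mathsf P_{W_m}+T\,\mathsf P_{W_{m+1}}=\mathsf P_{\mathcal E}\sum_{r,s\ge0,\ r+s\le m}T^{2r+6s}.$$
Expanding (6.1) gives the leading term $T^{49}$.

For odd $p$, the space $B_{(p)}$ is a retract of $BU\langle6\rangle_{(p)}$, whose homology is even and torsion-free [AHS]. So $\mathrm{MString}^h_{(p)}$ has even, torsion-free homology and homotopy. This proves (1).

Theorem C gives a map $E\to M\wedge\mathrm{MU}$ that is an isomorphism on $\pi_0$. Its composite with any unital map to $E$ is an equivalence, because $H^*E$ is cyclic. So $\sigma_1(3)$ and $\sigma_D$ have 2-local sections.

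For odd $n\ge5$, the group $\pi_2\mathrm{tmf}_1(n)$ has rank $\dim M_1(\Gamma_1(n))\ge2$, while $\pi_2\mathrm{MString}^h$ has rank one. So there is no 2-local section.

For odd $p$, a nonzero retract of $\mathrm{MString}^h_{(p)}$ has even cells, and hence nonzero $K(3)$-homology. But $K(3)\wedge\mathrm{tmf}=0$: the formal group over $\mathrm{MU}_*\mathrm{tmf}$ is that of a Weierstrass cubic [Mat], which never has height three. So no nonzero $\mathrm{tmf}$-module is such a retract. ∎

## 7. The $K(2)$-local splitting

Put $\mathbf E=E[a_3^{-1}]$, a Landweber exact form of $E(2)$. Then $\mathbf E_*E$ is flat over $E_*$, and $\mathbf E_*N=\mathbf E_*E\otimes_{E_*}\pi_*N$ for every $E$-module $N$. In particular:

**(R)** *Two maps into an $E$-module with torsion-free homotopy agree on $\mathbf E$-homology if they agree rationally.*

Put $Z_0=\bigvee_J\Sigma^{4|J|}E$ and $c^J=\prod_k c_{2k}^{e_k}$.

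**Lemma 7.1.** *The map $\Phi_0\colon M\wedge D\to Z_0$ with components $Uc^Jg$ is an $E(2)$-equivalence.*

*Proof.* Since $H\mathbb F_2$ is $E(2)$-acyclic, Theorem C shows that the map $f_0$ with components $Uq^Jg$ is an $E(2)$-equivalence.

By (3.1), $\mathrm{ch}(q^J)=\sum_{J'}\rho_{JJ'}\mathrm{ch}(c^{J'})$ with $\rho_{JJ'}\in E_{4|J'|-4|J|}$. This matrix defines an $E$-linear endomorphism $\rho$ of $Z_0$, and $\rho\Phi_0=f_0$ rationally. By (R), $\mathbf E_*\rho$ is onto.

The matrix is block triangular, with diagonal blocks $(n_{JJ'})$ up to sign. So $\rho$ is a rational equivalence, and $\mathbf E_*\rho$ is also injective. Hence $\mathbf E_*\Phi_0$ is an isomorphism. ∎

### Proof of Theorem B

Put $F=\mathrm{TMF}(3)$, a faithful $G$-Galois extension of $\mathrm{TMF}$ [MM]. Let $\Gamma\subset G$ be the stabilizer of a nonzero vector. Then $F^{h\Gamma}=\mathrm{TMF}_1(3)$, and $F_*$ is a finite étale $\Gamma$-Galois extension of $\mathrm{TMF}_1(3)_*$. For the stabilizer $G_i$ of a line $i$, we have $F^{hG_i}\simeq\mathrm{TMF}_0(3)$.

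Lemma 3.1(3) gives a lift of $c_{8k}$ for the standard line. Define
$$s_{k,i}\in(F^{hG_i})^{16k}(B)$$
to be its $G$-conjugates. Let $Q$ denote the target in Theorem B.

**Step 1: construction of $\Phi$.** We use norms, as in the twisted monoid rings of [HHR]. Let $H=G_\mu$, and write $\mu=\prod_{i\in\Omega}\mu_i$, where $\mu_i$ is a monomial in the $s_{k,i}$.

For each $H$-orbit $O=H\cdot i$, apply the multiplicative norm from $H\cap G_i$ to $H$ to $\mu_i$, in the Borel equivariant $E_\infty$-ring $F^{B_+}$. The result has degree $|\mu_i|\cdot\mathbb R^O$, and its underlying class is $\prod_{i'\in O}\mu_{i'}$.

The representation $16\,\mathbb R^O$ is 2-locally $\mathrm{tmf}$-orientable. Indeed, it factors through a subgroup of $S_4$, whose Sylow 2-subgroup has order at most 8. There it is eight copies of a complexified representation, so its first two Chern classes vanish and it is string. Transferring the Thom class and dividing by the odd index gives an orientation.

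Untwist the norms and multiply over the orbits. This gives a class $\tilde\mu\in(F^{hH})^{|\mu|}(B)$ lifting $\mu$.

On the $n$-skeleton of $B$, we have $s_{k,i}=0$ for $8k>n$, and any product of more than $n$ reduced classes vanishes. So only finitely many $\tilde\mu$ are nonzero there. The classes $\sigma\cdot\tilde\mu$ thus give compatible maps from the skeleta of $M$ to the wedge $Q$. By the Milnor sequence they come from a map $\Phi\colon M\to Q$, whose first component we take to be the string orientation.

**Step 2: a Vandermonde determinant.** Let $r_i\in\pi_4F$ be the $x$-coordinate of the nonzero points in the $i$th subgroup of order three. The differences $r_i-r_{i'}$ are units for $i\ne i'$.

The action of $G$ fixes $\vartheta$ and $\wp$, and it replaces $x$ by $x-r_i$. So it replaces $\pi_k$ by
$$\sum_{l\ge k}\binom lk(-r_i)^{l-k}\pi_l.$$
By (3.1), $\mathrm{ch}(s_{k,i})$ is an $F_*$-linear combination of the $\pi_l$ with $l\ge4k$.

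Reduce its coefficients modulo $(2,a_1)$. The element $a_3$ becomes $G$-invariant, and $\mathbb F_2[a_3]$ vanishes in degrees 4 and 8. We obtain
$$\pi_{4k}+r_i\pi_{4k+1}+r_i^2\pi_{4k+2}+(r_i^3+\gamma_{8k,4k+3})\pi_{4k+3}+\cdots.$$
For fixed $k$, the displayed $4\times4$ block has the Vandermonde determinant of the $r_i$, which is a unit.

By (3.1), we may use the $\mathrm{ch}(c_{2l})$ in place of the $\pi_l$. So the substitution expressing the $\mathrm{ch}(s_{k,i})$ in the $\mathrm{ch}(c_{2l})$, $l\ge4$, is block triangular. Its diagonal blocks are invertible modulo $(2,a_1)$.

**Step 3: comparison with $\Phi_0$.** Galois descent gives $\pi_*(Q\wedge_{\mathrm{TMF}}F)=F_*\{\mathcal M\}$, the free module on $\mathcal M$. The components of $\Phi$ there are the classes $U\mu$. Also
$$\pi_*(Q\wedge D)=\pi_*(Q\wedge_{\mathrm{tmf}}E)=F_*\{\mathcal M\}^\Gamma.$$
This is a projective $\mathrm{TMF}_1(3)_*$-module whose base change to $F_*$ is $F_*\{\mathcal M\}$.

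Write $\mathrm{ch}(\mu)=\sum_J\kappa_{\mu J}\,\mathrm{ch}(c^J)$. For each $J$, the element $\sum_\mu\kappa_{\mu J}[\mu]$ is a finite sum and is $\Gamma$-invariant. These elements define an $E$-linear map $\kappa\colon Z_0\to Q\wedge D$. We have $\kappa\Phi_0=\Phi\wedge D$ rationally, and hence on $\mathbf E$-homology by (R).

Filter the two bases by $\sum_ke_k\lfloor k/4\rfloor$ and by $|\mu|/16$. On associated gradeds, $\kappa$ is dual to a sum of tensor products of symmetric powers of the blocks in Step 2. So $\pi_*\kappa$ is an isomorphism after base change to $F_*/(2,a_1)$. By faithful flatness, the same holds after base change to $\mathbb F_2[a_3^{\pm1}]$.

The invariant sequence $(2,a_1)$ is regular on the $\mathbf E$-homology of $M\wedge D$, $Z_0$ and $Q\wedge D$. The quotients by this sequence are their $K(2)$-homologies. Thus $\kappa$ is a $K(2)$-equivalence, and by Lemma 7.1 so is $\Phi\wedge D$. Since $K(2)_*D\neq0$, so is $\Phi$. ∎

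## 8. The $E(2)$-local section

We construct rational, $K(1)$-local and $K(2)$-local sections that agree on rational homotopy, and then glue them.

**The rational section.** Section 6, Step 2, gives $H^*(M;\mathbb Q)=H^*(\mathrm{tmf};\mathbb Q)\oplus\mathcal J_1$. Let $s_0\colon\mathrm{tmf}\to M_{\mathbb Q}$ be the rational section with $s_0^*\mathcal J_1=0$.

**The $K(2)$-local section.** Let $s_2\colon\mathrm{tmf}\to L_{K(2)}M$ be the inclusion of the first summand in Theorem B. Since $\mathrm{ch}(\mu)$ has coefficients in $\mathcal J_1$ for $\mu\ne1$, the map $s_2$ agrees with $s_0$ on rational homotopy.

**The $K(1)$-local section.** The characters of the $q^J$ with $J\neq\emptyset$ also have coefficients in $\mathcal J_1$. So the inclusion $\mathrm{tmf}\wedge D\to M\wedge D$ from Theorem C is rationally $s_0\wedge D$.

By Landweber exactness, $\mathrm{KU}_*E$ is even and flat over $E_*$. Since $\mathrm{KU}_*D$ is even and free, Lemma 7.1 shows that $\mathrm{KU}_*M$ and $\mathrm{KU}_*\mathrm{tmf}$ are even and torsion-free. It follows that $s_0$ carries $\mathrm{KU}_0\mathrm{tmf}$ into $\mathrm{KU}_0M$. This map commutes with Adams operations, so its 2-completion is $\mathbb Z_2^\times$-equivariant.

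Both $L_{K(1)}M\simeq L_{K(1)}\mathrm{MSpin}$ and $L_{K(1)}\mathrm{tmf}$ are completed wedges of $\mathrm{KO}$ [Hv, ABP, Ho, La]. For such spectra $P,P'$,
$$[P,P']\cong\mathrm{Hom}_{\mathbb Z_2^\times}(\mathrm{KU}_0^\vee P,\mathrm{KU}_0^\vee P').$$
This holds because $L_{K(1)}(\mathrm{KO}\wedge \mathrm{KO})$ is the completed free $\mathrm{KO}$-module on the continuous functions $\mathbb Z_2^\times/\pm1\to\mathbb Z_2$, and $\mathrm{KU}^\vee_0P'$ is coinduced for $\mathbb Z_2^\times/\pm1$.

So our equivariant map is realized by some $s_1\colon\mathrm{tmf}\to L_{K(1)}M$. The rational homotopy of the target injects into $\mathrm{KU}^\vee_*M\otimes\mathbb Q$. Hence $s_1$ also agrees with $s_0$ on rational homotopy.

**Lemma 8.1.** *Let $N=L_{K(1)}L_{K(2)}M$. Then $\pi_*N\otimes\mathbb Q$ is even, and any map $\mathrm{tmf}\to N$ that vanishes on rational homotopy is null.*

*Proof.* By Lemma 7.1, $L_{K(2)}M\wedge D\simeq L_{K(2)}Z_0$ is an $E$-module with even, torsion-free homotopy. So $\mathrm{KU}_*L_{K(2)}M$ is even and torsion-free.

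By Theorem B and Galois descent, $\pi_*L_{K(2)}M\otimes\mathbb Q$ is the module of $G$-invariants in $\pi_*L_{K(2)}(Q\wedge_{\mathrm{TMF}}F)\otimes\mathbb Q$. The latter is even, and $-1\in G$ acts by $(-1)^n$ in degree $2n$. So the invariants lie in degrees divisible by 4. Hence $\psi^{-1}$ acts by $-1$ on $\mathrm{KU}_nL_{K(2)}M$ for $n\equiv2\pmod 4$.

As an $M$-module, $N$ is a retract of $N'=L_{K(1)}(M\wedge N)$. The spectrum $N'$ is a completed wedge of copies of $\mathrm{KO}\wedge L_{K(2)}M$, so it is a $\mathrm{KO}$-module. Its complexification $N'\wedge C\eta$ has even, torsion-free homotopy, which proves the first assertion. The image of $\pi_nN'$ there is fixed by $\psi^{-1}$, so it is zero for $n\equiv2\pmod4$.

Since $\mathrm{KU}_*^\vee\mathrm{tmf}$ is pro-free, a map $\Sigma^n\mathrm{tmf}\to N'\wedge C\eta$ is determined by a $\mathrm{KU}_*$-linear map out of $\mathrm{KU}_*\mathrm{tmf}$. The target is torsion-free, so the map is determined by its effect on rational homotopy.

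The rational homotopy of $\mathrm{tmf}$ lies in degrees divisible by 4. Therefore
$$[\Sigma^n\mathrm{tmf},N']\to[\Sigma^n\mathrm{tmf},N'\wedge C\eta]$$
is zero for $n=-1,-2$. For $n=0$, it kills every map that vanishes on rational homotopy. Its kernel always consists of multiples of $\eta$, so such a map is a multiple of $\eta^3$. But $\eta^3=0$ in $\pi_*\mathrm{KO}$. ∎

### Proof of Theorem A

By Lemma 8.1, $s_1$ and $s_2$ become homotopic in $L_{K(1)}L_{K(2)}M$. The chromatic fracture square gives a map
$$\hat s\colon\mathrm{tmf}\to L_{K(1)\vee K(2)}M$$
lifting both.

Because $\pi_*N\otimes\mathbb Q$ is even, the even rational homotopy of this target injects into that of $L_{K(1)}M\times L_{K(2)}M$. So $\hat s$ agrees rationally with $s_0$. The arithmetic square now gives a map
$$s\colon\mathrm{tmf}\to L_{E(2)}M$$
lifting $s_0$, $s_1$ and $s_2$.

By construction, $\sigma s$ is a rational, $K(1)$-local and $K(2)$-local equivalence. It therefore induces a self-equivalence of $L_{E(2)}\mathrm{tmf}$. Precomposing $L_{E(2)}s$ with the inverse of this equivalence gives the section. ∎
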